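\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Chiral ensembles with arbitrary linear constraints: a sharp threshold for universality at the spectral center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many constraints a chiral Gaussian ensemble can absorb before the statistics of its levels near zero energy changes. Let the real $N\times N$ off-diagonal block obey $K$ homogeneous linear constraints. We prove that the central levels follow the chiral Gaussian orthogonal ensemble for every choice of the constraints if and only if $N-K\to\infty$. For larger $K$, universality persists whenever every row and column direction keeps a total variance of at least $(1+K/N)(\log N)^{17}$. This condition allows up to $N^2/(\log N)^{O(1)}$ constraints and is optimal apart from the logarithm. Under either condition the central eigenfunctions are extended and have Porter--Thomas statistics. The constraints need no locality, symmetry or genericity.
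\end{abstract}

\maketitle

\section{Introduction}

Conservation laws and selection rules enter a random matrix model as linear relations among its elements. They destroy both the independence of the elements and the rotational invariance of the ensemble, and most proofs of universality rely on one of these two properties. It is therefore natural to ask how many such relations the universal statistics can survive.

Mondal and Shukla \cite{ms} studied this question numerically for five chiral ensembles, in the bulk and at the center of the spectrum, following work on circulant and column constraints \cite{mss,ss}. They proposed that the level statistics is governed by the number of independent elements, while the eigenfunctions stay extended as long as these elements have equal strength. Here we treat the center, which is the region that distinguishes chiral from ordinary ensembles, and we treat all linear constraints at once. We prove the range in which counting alone guarantees the standard statistics, and we identify a second parameter that extends the guarantee beyond that range.

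The central levels are the smallest singular values of the off-diagonal block. Their limit law is known for independent Gaussian elements \cite{edel,verb,rr}, and it is universal for large classes of independent elements \cite{tv,cl}. Small-ball asymptotics have recently been obtained for such matrices multiplied by a deterministic one \cite{hagg}. For structured variance profiles \cite{cook} and for general jointly Gaussian elements \cite{nie}, the available results bound the least singular value but give no limit law. Gaussian ensembles with general linear constraints were introduced in \cite{ppw}, and their bulk correlations in the unitary class were analyzed by a supersymmetric saddle-point calculation in \cite{pw}. To our knowledge, no limit law at the center has been established for general constraints. Our threshold is the statistical counterpart of the theorem of Dieudonn\'e and Flanders \cite{dieu,flan} that a space of $N\times N$ matrices of codimension less than $N$ contains an invertible matrix.

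We identify the limit by loop equations, which become linear differential equations for averaged ratios of characteristic polynomials. This strategy is due to Bourgade and Huang \cite{bh}, who developed it in the bulk and at the soft edge. Writing such ratios as Gaussian integrals is standard, see e.g. \cite{fs}. The main new work is to control the error terms for arbitrary constraints, for which no local law is available.

The paper is arranged as follows. Section II introduces the constraints and some examples. Section III defines the ensembles, states the results and shows that they are sharp. Section IV contains the proofs, and section V lists what remains open.

\section{Hermitian matrices with chirality and linear constraints}

We consider
\begin{equation}
H=\begin{pmatrix}0&C\\ C^T&0\end{pmatrix},\qquad C=\sum_{i=1}^N s_i\,u_iv_i^T,\qquad 0\le s_1\le\dots\le s_N,
\end{equation}
where $C$ is a real $N\times N$ matrix written in its singular value decomposition. The levels of $H$ are $\pm s_i$, with eigenfunctions $O_i^\pm=(u_i,\pm v_i)/\sqrt2$. We put $x_i=\sqrt N s_i$. The Euclidean norm of a vector is $|\cdot|$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\langle X,X'\rangle=\Tr X^TX'$.

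A system of $K$ constraints has the form $\langle W_a,C\rangle=0$, with $W_1,\dots,W_K$ orthonormal. It leaves a space $\mathcal V$ with $N^2-K$ independent parameters. Let $\Pi$ be the orthogonal projection onto the span of the $W_a$, and define
\begin{equation}
A_r=\sum_aW_aW_a^T,\qquad A_c=\sum_aW_a^TW_a,\qquad \kappa=N-\max(\|A_r\|,\|A_c\|).
\end{equation}
Both $A_r$ and $A_c$ have trace $K$, so $\kappa\ge N-K$. If the constraints only set some elements to zero, $\kappa$ is the least number of free elements in a row or column. The following examples will be used.

\textbf{Case 1: \textit{Depleted column.}} All but $d$ elements of the first column vanish. Then $K=N-d$, and $\kappa=d$ for $d<N$.

\textbf{Case 2: \textit{Vanishing block.}} A block of size $(N-d)\times(d+1)$ vanishes, where $d<N/2$. Then $K=(N-d)(d+1)$ and $\kappa=d\ge K/N-1$. Since $d+1$ columns are supported on $d$ rows, $\det C=0$ identically.

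\textbf{Case 3: \textit{Zero line sums and equal diagonal elements.}} This is case 3 of \cite{ms}. The constant vector is a left and right null vector. On its orthogonal complement we obtain a matrix of size $N-1$ with at most $N-1$ constraints. They lie in the span of the matrices $p_ip_i^T$, where $p_i$ is the projected $i$th basis vector. The Gram matrix of this family is at least $1-2/N$. Hence $A_r,A_c\le(1-2/N)^{-1}\sum_i|p_i|^2p_ip_i^T\le2$, and the reduced matrix has $\kappa\ge N-3$.

\section{Ensembles with chirality and linear constraints}

As in \cite{ms} we choose the ensemble by maximizing the entropy, here with equal strength in all allowed directions:
\begin{equation}
\rho(C)=\mathcal N\,e^{-\|C\|_F^2/2}\prod_{a=1}^K\delta(\langle W_a,C\rangle).
\label{rho}
\end{equation}
Thus $C$ is a centered Gaussian matrix with covariance $1-\Pi$. We have $\E\,CC^T=N-A_r$ and $\E\,C^TC=N-A_c$, so $\kappa$ is the least value of $\E|Cv|^2$ and $\E|C^Tv|^2$ over unit vectors $v$.

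For $K=0$ we write $G$ for $C$; this is the chiral Gaussian orthogonal ensemble (chGOE). We use two known facts about it. First, for each $p$ the vector $(x_1,\dots,x_p)$ converges in law to the first $p$ points of an infinite, locally finite process $\xi_1<\xi_2<\cdots$, the $\beta=1$ Bessel process \cite{rr}. Second, $\Prob(\xi_1>x)=e^{-x-x^2/2}$ \cite{edel}.

In what follows the constraints depend on $N$ in an arbitrary way, and
\[
\ell=\log N,\qquad k=1+K/N .
\]

\begin{theorem}\label{t1}
Suppose that one of the following holds:
\[
\text{\rm(A)}\quad N-K\to\infty,\qquad\qquad \text{\rm(B)}\quad \kappa\ge k\,\ell^{17}\ \text{ for all large }N .
\]
Then, for each $p$, $(x_1,\dots,x_p)$ converges in law to $(\xi_1,\dots,\xi_p)$. In particular $\Prob(\sqrt N s_1>x)\to e^{-x-x^2/2}$. Conversely, if $N-K$ does not tend to infinity, this conclusion fails for some choice of the $K$ constraints.
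\end{theorem}

For $v\in\R^N$, let $\Delta(v)$ be the quadratic Wasserstein distance between the empirical law of the $N$ numbers $\sqrt N\,v(a)$ and the standard normal law. The statement $\Delta(v)\to0$ expresses Porter--Thomas statistics. It implies that any set of $o(N)$ sites carries weight $o(1)$. The inverse participation ratio is $I_2(O)=\sum_aO(a)^4$.

\begin{theorem}\label{t2}
Fix $i$. Under (A) or (B), $\Delta(u_i)$ and $\Delta(v_i)$ tend to zero in probability. Under (B), with probability tending to one,
\[
\|u_i\|_\infty^2+\|v_i\|_\infty^2\le c\,k\ell^{13}/\kappa
\]
for a constant $c$. If moreover $\kappa\ge k\ell^{13}N^{2/3}$, then $2N\,I_2(O_i^\pm)\to3$ in probability.
\end{theorem}

The value $I_2\approx3/(2N)$ is the one observed in \cite{ms}. Condition (B) covers, for example, every pattern of at most $N^2/(4\ell^{17})$ zeros that leaves half of each row and column free. It also covers case 3, whose central levels are therefore those of the chGOE apart from the forced zero modes. The matrices sampled for case 3 in \cite{ms} do not follow eq.~(\ref{rho}), since some of their elements are set equal to sums of order $N$ others. Our result therefore neither confirms nor contradicts those data.

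Case 2 shows that (B) cannot be relaxed to $\kappa\ge K/N-1$. Only the logarithm in (B) is thus in question.

\begin{proof}[Proof of the converse in Theorem \ref{t1}]
If $K\ge N$, we can force a column to vanish. Otherwise we may pass to a subsequence on which $d=N-K\ge1$ is constant, and take case 1. Let $g$ be the first column of $G$, and let $\chi$ be an independent $\chi_d$ variable. By left rotational invariance of the remaining columns, we may realize the singular values of $C$ by multiplying the first column of $G$ by $\chi/|g|$.

With probability $1-o(1)$ we have $|g|\ge\sqrt N/2$ and $\chi\le|g|$, and hence $s_1(C)\le s_1(G)$. Also $s_1(C)\le\chi X/|g|$, where $X$ is the distance from $g$ to the span of the other columns. It has the law of the modulus of a standard normal variable. Since $e^{-3/2}-\Prob(X>2)>0.17$, the event $\{\sqrt Ns_1(G)>1,\ X\le2,\ \chi\le1/4\}$ has probability bounded away from zero. On this event $\sqrt Ns_1(C)\le1$. Therefore $\liminf\Prob(x_1\le1)>\Prob(\xi_1\le1)$.
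\end{proof}

\section{Theoretical analysis}

Assume (A) or (B), and let $N$ be large. Then $\kappa\to\infty$ and $k\le N\ell^{-17}$. The letter $c$ denotes constants that may change from line to line and may depend on the fixed parameters $\lambda,\delta,\tau_0$ below. Let $B$ be a centered Gaussian matrix with covariance $\Pi$, independent of $C$, so that $A_r=\E BB^T$ and $A_c=\E B^TB$. Put
\[
m=k\ell^8,\qquad\Lambda=k\ell^9,\qquad J_0=k\ell^{12},\qquad J_1=N\ell^{-4}.
\]

Let $P_r$ and $P_c$ project onto the eigenvectors of $A_r$ and $A_c$ with eigenvalue above $N\ell^{-8}$. These are the depleted directions, and both projections have rank at most $m$. For left vectors $u$ and right vectors $v$ we write
\[
u_\parallel=P_ru,\qquad u_\perp=u-u_\parallel,\qquad v_\parallel=P_cv,\qquad v_\perp=v-v_\parallel .
\]
For a matrix $X$ we write $X_\perp=(1-P_r)X(1-P_c)$.

By passing to subsequences, it suffices to treat two regimes.

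\textit{Regime I:} (B) holds.

\textit{Regime II:} (A) holds and $\kappa<2\ell^{17}$. After a transposition if necessary, $A_c$ has a unit eigenvector $e$ with eigenvalue $N-\kappa$. Its other eigenvalues sum to $K-N+\kappa\le2\ell^{17}$. Hence $P_c=ee^T$. The vector $Be$ has covariance at most $1$, so $\|A_r\|\le1+2\ell^{17}$ and $P_r=0$.

\subsection{Determinants}

Let $\mathrm e_j(X^TX)$ be the sum of the squares of the $j\times j$ minors of $X$.

\begin{lemma}\label{ldet}
Let $X$ be a centered Gaussian $d\times d$ matrix, $d\ge11$, with covariance $1-\Gamma$, where $0\le\Gamma\le1$ and $\Tr\Gamma=\gamma$. Let $G_d$ have independent standard normal elements. Then
\begin{equation}
\E\,\mathrm e_j(X^TX)\le e^{6\gamma/d}\binom dj^2j!\,.
\label{minors}
\end{equation}
If $\gamma=o(\sqrt d)$, then $\E|\det X|=(1+o(1))\,\E|\det G_d|$.
\end{lemma}

\begin{proof}
Let $Z$ be an independent centered Gaussian matrix with covariance $\Gamma$. By Wick's formula, a polynomial in $X$ has the same mean as that polynomial in $G_d+\mathrm iZ$. Distinct minors of $G_d$ are orthogonal in $L^2$, and a minor of size $j$ has second moment $j!$. The Laplace expansion therefore gives
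\[
\E\,\mathrm e_j(X^TX)=\sum_{p=0}^j(-1)^p\binom{d-p}{j-p}^2(j-p)!\;\E\,\mathrm e_p(Z^TZ).
\]
The modulus of the $p$th coefficient, divided by the zeroth, is at most $(d-p)!/d!\le(e/d)^p$. Also $\mathrm e_p(Z^TZ)\le\|Z\|_F^{2p}/p!$. Since $\E\exp(e\|Z\|_F^2/d)\le e^{6\gamma/d}$, eq.~(\ref{minors}) follows.

For the second claim, couple $G_d=X+Z$. Write $\det X=\langle\mathsf T,X^{\otimes d}\rangle$ with $\mathsf T$ a symmetric tensor; it has unit norm because $\E(\det G_d)^2=d!$. Distinct elements of $G_d$ are uncorrelated, so Wick's formula gives
\[
\E[\det G_d\det X]=d!\,\langle\mathsf T,(1-\Gamma)^{\otimes d}\mathsf T\rangle\ge d!\,\bigl(1-d\,\langle\mathsf T,(\Gamma\otimes1\otimes\dots\otimes1)\mathsf T\rangle\bigr).
\]
The one-factor marginal of $\mathsf T$ is proportional to the covariance matrix of the cofactors of $G_d$, and so equals $d^{-2}$ times the identity. The right side is thus $d!\,(1-\gamma/d)$. With eq.~(\ref{minors}) for $j=d$, we get $\E(\det G_d-\det X)^2\le c\,d!\,\gamma/d$. On the other hand
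\[
\E|\det G_d|=2^{d/2}\,\Gamma(\tfrac{d+1}2)/\sqrt\pi\ge\sqrt{d!}\;d^{-1/4}/c .
\]
The relative error is at most $c\sqrt\gamma\,d^{-1/4}\to0$.
\end{proof}

\subsection{Low-lying eigenfunctions}

The next lemma shows that the low-lying eigenfunctions cannot align with the constraints. Put $\rho_J=J/(10\sqrt N)$. A left or right unit vector is called \textit{$J$-low} if it lies in the span of the $u_i$, or respectively the $v_i$, with $s_i\le\rho_J$.

\begin{lemma}\label{llow}
Fix $\delta\in(0,1)$ and let $J_0\le J\le J_1$. With probability at least $1-e^{-\Lambda/2}$, all $J$-low vectors $u^\circ,v^\circ$ satisfy
\begin{align}
|u^\circ_\parallel|^2+|v^\circ_\parallel|^2&\le cJ\ell/\kappa,\label{low1}\\
\|\Pi(u^\circ_\perp v_\perp^{\circ T})\|_F^2&\le cJ/N,\label{low2}\\
\|v^\circ\|_p&\le|v^\circ_\parallel|+cN^{-1/2}\bigl(\sqrt J+\E\|g\|_p\bigr)\qquad(p=6,\infty),\label{low3}\\
\Delta(v^\circ)&\le\delta+2|v^\circ_\parallel|.\label{low4}
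\end{align}
Here $g$ is a standard Gaussian vector in $\R^N$. The last two bounds also hold for $u^\circ$.
\end{lemma}

\begin{proof}
We draw trial vectors from a Gaussian measure built from $C$, and show that their directions are nearly uniform. We then show that shifting them by a low vector costs little probability.

\textit{Step 1: trial vectors.} Let $\mathcal D$ be the event that $\|C\|_F^2\le2N^2$ and $\mathrm e_j(C^TC)\le e^\Lambda\binom Nj^2j!$ for all $j$. By Lemma \ref{ldet} and Markov's inequality, $\Prob(\mathcal D^c)\le(N+1)e^{6k-\Lambda}+e^{-N^2/c}$. On $\mathcal D$, for all $z,\varrho>0$,
\begin{equation}
\det(C^TC+z)\le e^\Lambda N!\sum_j\binom Nj\frac{z^j}{j!}\le e^\Lambda N!\,(1+1/\varrho)^Ne^{z\varrho}.
\label{detb}
\end{equation}
Define $\eta>0$ and $\bar\eta^2=\eta^2+N^{-2}$ by the equation $\sum_i\eta^2/(s_i^2+\bar\eta^2)=J$, and put $\sigma^2=J/\eta^2$. Then $\sigma^2\le N^3$. On $\mathcal D$, Jensen's inequality gives $J\ge N\eta^2/(2N+1+\eta^2)$, so $\sigma^2\ge1/3$.

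Given $C$, let $\mu$ be the centered Gaussian law of $(u,v)$ with density
\[
(2\pi)^{-N}\det(C^TC+\bar\eta^2)\exp\Bigl[-\tfrac12\bigl(|Cv|^2+|C^Tu|^2\bigr)-\tfrac12\bar\eta^2\bigl(|u|^2+|v|^2\bigr)\Bigr].
\]
The vectors $u$ and $v$ are independent under $\mu$. Their covariances have trace $\sigma^2$ and norm at most $\sigma^2/J$, and $m/J\le\ell^{-4}$. By Chebyshev's inequality, for any fixed unit vector $y$ and with $\mu$-probability $1-o(1)$,
\begin{equation}
|v|=(1+o(1))\sigma,\qquad|v_\parallel|=o(\sigma),\qquad v\cdot y=o(\sigma),
\label{typ}
\end{equation}
and likewise for $u$.

Apply eq.~(\ref{detb}) to one square root of the determinant with $\varrho=|v_\perp|^2$, and to the other with $\varrho=|u_\perp|^2$. On $\mathcal D$ the density of $\mu$ is then at most
\[
\mathsf g(u,v)=e^\Lambda N!\,(2\pi)^{-N}\bigl(1+|u_\perp|^{-2}\bigr)^{N/2}\bigl(1+|v_\perp|^{-2}\bigr)^{N/2}e^{-(|Cv|^2+|C^Tu|^2)/2}.
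\]
If $\eta<\rho_J$, the choice $\varrho=\sqrt N/\bar\eta$ bounds the determinant by $e^{\Lambda+J/4}N!$. In that case the density is at most $e^{-J/2}\mathsf g$ wherever $|u|^2,|v|^2\ge0.9\sigma^2$.

\textit{Step 2: the average of $\mathsf g$.} Fix $\lambda\ge1$, and let
\[
\mathcal O=\bigl\{(u,v):\ \tfrac12\le|u_\perp|,|v_\perp|\le N^2,\ \ |u_\parallel|\le3\lambda|u_\perp|,\ \ |v_\parallel|\le3\lambda|v_\perp|\bigr\}.
\]
On $\mathcal O$ put $\alpha=1+|v_\perp|^2$, $\alpha'=1+|u_\perp|^2$, $\hat u=u_\perp/|u_\perp|$, $\hat v=v_\perp/|v_\perp|$, and
\[
L=\frac{|v_\parallel|^2}\alpha+\frac{|u_\parallel|^2}{\alpha'}\le18\lambda^2,\qquad\zeta=\hat v^TA_c\hat v+\hat u^TA_r\hat u .
\]
Let $\nu$ be the probability measure on $\mathcal O$ with density proportional to $|u_\perp|^{-N}|v_\perp|^{-N}$. Under $\nu$, the directions $\hat u$ and $\hat v$ are independent and uniform on the unit spheres of $\ker P_r$ and $\ker P_c$. We claim that for some $c_1>0$ and every deterministic Borel set $\mathcal A\subset\mathcal O$,
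\begin{equation}
\E\int_{\mathcal A}\mathsf g\le e^{c\Lambda}\,\nu(\mathcal A)^{1/2}\exp\Bigl(-\frac{c_1\kappa}\ell\,\inf_{\mathcal A}L\Bigr).
\label{ann}
\end{equation}

With $T(y,y')=yv^T+uy'^T$, the Gaussian average is
\[
\E\,e^{-(|Cv|^2+|C^Tu|^2)/2}=\det\bigl(1+T^*(1-\Pi)T\bigr)^{-1/2}.
\]
Restrict $y$ to a subspace of dimension $N-2$ orthogonal to $u_\parallel,u_\perp$, and $y'$ to one orthogonal to $v_\parallel,v_\perp$. By interlacing, this compression can only decrease the determinant. On the restricted space define
\[
S(y,y')=\frac{yv_\parallel^T}{\sqrt\alpha}+\frac{u_\parallel y'^T}{\sqrt{\alpha'}},\qquad T_0(y,y')=\frac{yv_\perp^T}{\sqrt\alpha}+\frac{u_\perp y'^T}{\sqrt{\alpha'}} .
\]
The four matrices appearing here are mutually orthogonal. Hence $S^*T_0=0$, $\|S\|^2\le L$ and $\|T_0\|\le1$. The compressed determinant equals $(\alpha\alpha')^{N-2}\det\Xi$, where
\begin{align*}
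\Xi&=\mathrm{diag}(1/\alpha,1/\alpha')+(S+T_0)^*(1-\Pi)(S+T_0)=1+Q+X,\\
Q&=S^*(1-\Pi)S,\qquad X=-T_0^*\Pi T_0-S^*\Pi T_0-T_0^*\Pi S .
\end{align*}
The first expression shows that $\Xi\ge N^{-5}$.

We have $0\le Q\le L$. The bounds $\E|Cv_\parallel|^2\ge\kappa|v_\parallel|^2$ and $\E|C^Tu_\parallel|^2\ge\kappa|u_\parallel|^2$ give $\Tr Q\ge(\kappa-2)L$, where the $2$ accounts for the omitted dimensions. Next, $\|\Pi T_0\|_F^2\le\zeta$. Without the restriction, the trace of $S^*\Pi T_0$ would be
\[
v_\parallel^TA_cv_\perp/\alpha+u_\parallel^TA_ru_\perp/\alpha'=0,
\]
and each of the four omitted terms has modulus at most $\sqrt L$. Therefore $\Tr X\ge-\zeta-8\sqrt L$ and $\|X\|_F^2\le c\zeta$.

The function $\varphi(z)=\log\max(z,N^{-5})$ is nondecreasing, and $\varphi(1+z)\ge z-20\ell z^2$ for all real $z$. For $0<\theta\le1$, monotonicity of the eigenvalues gives
\[
\log\det\Xi\ge\Tr\varphi(1+\theta Q+X)\ge\theta\Tr Q+\Tr X-40\ell\bigl(\theta^2L\Tr Q+\|X\|_F^2\bigr).
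\]
Taking $\theta=1/(1440\lambda^2\ell)$, we find $\log\det\Xi\ge2c_1\kappa L/\ell-c\ell(1+\zeta)$. Since $\alpha,\alpha'\le N^5$, this yields
\[
\E\,\mathsf g\le e^{c\Lambda}\,N!\,(2\pi)^{-N}|u_\perp|^{-N}|v_\perp|^{-N}\,e^{c\ell\zeta-c_1\kappa L/\ell}.
\]

It remains to integrate. With $j=\mathrm{rank}\,P_c\le m$, integration over $v_\parallel$ and then $v_\perp$ gives
\[
\sqrt{N!}\,(2\pi)^{-N/2}\int|v_\perp|^{-N}dv\le\sqrt{N!}\,(2\pi)^{-N/2}(6\lambda)^j\,|S^{N-j-1}|\,\log(2N^2)\le N^{cm}=e^{c\Lambda},
\]
by Stirling's formula. The same holds for $u$. Now let $\hat v$ be uniform on the sphere in $\R^d$, $d\ge N/2$, and let $A\ge0$. Jensen's inequality in the radial variable of a Gaussian vector gives
\[
\E\,e^{t\hat v^TA\hat v}\le\det(1-2tA/d)^{-1/2}\le e^{2t\Tr A/d}\qquad\text{if }\ 0\le t\|A\|\le d/4 .
\]
On $\ker P_c$ we have $A_c\le N\ell^{-8}$, and likewise for $A_r$. Hence $\int e^{2c\ell\zeta}d\nu\le e^\Lambda$. The Cauchy--Schwarz inequality now gives eq.~(\ref{ann}).

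\textit{Step 3: shifting.} We use eq.~(\ref{ann}) for a bounded number of sets $\mathcal A$. By Markov's inequality, $\int_{\mathcal A}\mathsf g$ exceeds $e^\Lambda$ times its mean with probability at most $e^{-\Lambda}$. We discard these events and $\mathcal D^c$, which have total probability at most $e^{-\Lambda/2}$.

First take $\mathcal A=\mathcal O$. If $\eta<\rho_J$, eq.~(\ref{typ}) and the end of step 1 would give $1/2\le e^{c\Lambda-J/2}$. This is impossible because $\Lambda=o(J)$. Hence $\eta\ge\rho_J\ge1/N$.

Let $u^\circ,v^\circ$ be $J$-low, and let $\mu'$ be the translate of $\mu$ by $\lambda\sigma(u^\circ,v^\circ)$. Then
\[
\int\Bigl(\frac{d\mu'}{d\mu}\Bigr)^2d\mu\le\exp\bigl[2\lambda^2\sigma^2(\rho_J^2+\bar\eta^2)\bigr]\le e^{6\lambda^2J},
\]
so $\mu'(\mathcal A)^2\le e^{6\lambda^2J}\mu(\mathcal A)$. By eq.~(\ref{ann}), uniformly in $u^\circ,v^\circ$,
\begin{equation}
\mu'(\mathcal A)=o(1)\qquad\text{if}\quad\nu(\mathcal A)\le e^{-14\lambda^2J}\quad\text{or}\quad\inf_{\mathcal A}L\ge\frac{7\lambda^2J\ell}{c_1\kappa}.
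\label{shift}
\end{equation}
By eq.~(\ref{typ}), with $\mu'$-probability $1-o(1)$ the shifted pair lies in $\mathcal O$, and its $\perp$ components have length at most $(\lambda+2)\sigma$.

\textit{Step 4: the four bounds.} For a seminorm $p$, a fixed vector $z$ and a symmetric random vector $w$, we have $p(z+w)\ge p(z)$ with probability at least $1/2$. We also use concentration on spheres \cite{led}: a $1$-Lipschitz function of $(\hat u,\hat v)$ exceeds its $\nu$-mean by $t$ with probability at most $e^{-Nt^2/c}$. For the first three bounds take $\lambda=1$.

For eq.~(\ref{low1}), let $\mathcal A=\{L\ge7J\ell/(c_1\kappa)\}$. With $\mu'$-probability at least $1/2-o(1)$, the shifted pair lies in $\mathcal O$ and has $L\ge|v_\parallel^\circ|^2/12$. Eq.~(\ref{shift}) then gives the bound for $v^\circ$. The bound for $u^\circ$ is the same.

For eq.~(\ref{low2}), the $\nu$-mean of $\|\Pi(\hat u\hat v^T)\|_F^2$ is at most $4K/N^2\le4J/N$. So $\mathcal A=\{\|\Pi(\hat u\hat v^T)\|_F^2\ge cJ/N\}$ satisfies eq.~(\ref{shift}) for large $c$. Apply the seminorm remark first in $v$ and then in $u$. With $\mu'$-probability at least $1/4-o(1)$, the shifted pair has $\|\Pi(\hat u\hat v^T)\|_F\ge\|\Pi(u^\circ_\perp v_\perp^{\circ T})\|_F/9$. This proves the bound.

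Eq.~(\ref{low3}) follows in the same way from the seminorm $\|v_\perp\|_p$. Indeed, by Jensen's inequality the $\nu$-mean of $\|\hat v\|_p$ is at most $cN^{-1/2}\E\|g\|_p$.

For eq.~(\ref{low4}), take $\lambda=8/\delta$ and $\mathcal A=\{\Delta(\hat v)>\delta/2\}$. The function $\Delta$ is $1$-Lipschitz. Its $\nu$-mean tends to zero, since $\hat v$ can be coupled to within $o(1)$ of $g/\sqrt N$. As $J=o(N)$, eq.~(\ref{shift}) applies. With $\mu'$-probability $1-o(1)$, the shifted direction $\hat v$ lies within $2|v^\circ_\parallel|+4/\lambda$ of $v^\circ$. This proves the bound.
\end{proof}

\subsection{A single depleted direction}

In regime II, eq.~(\ref{low1}) gives no useful information, and a finer argument is needed. From now on $\eta=\tau/\sqrt N$ with $\tau>0$. Define
\[
\varepsilon(\tau)=\eta^2\,e^T(C^TC+\eta^2)^{-1}e\in[0,1]
\]
in regime II, and $\varepsilon=0$ in regime I. This function is nondecreasing in $\tau$.

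\begin{lemma}\label{lone}
For each fixed $\tau$, $\varepsilon(\tau)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $C'$ be the $N\times(N-1)$ matrix obtained by restricting $C$ to $e^\perp$. Its covariance is $1-\Gamma$, with $0\le\Gamma\le1$ and $\Tr\Gamma\le2\ell^{17}$. Let $z_0$ be a unit vector in $\ker C'^T$, chosen as a function of $C'$ and given an independent random sign. We first show that $z_0$ is asymptotically uniform in total variation.

For a unit vector $z$, split $\Gamma$ into blocks corresponding to $C'^Tz$ (index 1) and to the remaining square matrix $C''$ of size $N-1$ (index 2). The uniform average of $\Tr\Gamma_{11}$ over $z$ is $\Tr\Gamma/N$. So the open set $U=\{z:\Tr\Gamma_{11}<1/2\}$ has uniform measure $1-o(1)$. For $z\in U$, the vector $C'^Tz$ is nondegenerate, and its density $p_z$ satisfies $p_z(0)\ge(2\pi)^{-(N-1)/2}$. Given $C'^Tz=0$, the matrix $C''$ is centered Gaussian with covariance $1-\Gamma''$, where
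\[
\Gamma''=\Gamma_{22}+\Gamma_{21}(1-\Gamma_{11})^{-1}\Gamma_{12},\qquad\Tr\Gamma''\le\Tr\Gamma+2\Tr\Gamma_{11}=o(\sqrt N).
\]
By the Kac--Rice formula \cite{aw}, the mean number of nondegenerate zeros of $z\mapsto C'^Tz$ in a Borel set $U'\subset U$ is
\[
\int_{U'}p_z(0)\,\E\bigl[\,|\det C''|\ \big|\ C'^Tz=0\bigr]\,dz .
\]
By Lemma \ref{ldet}, the integrand is at least $1-o(1)$ times its value for $\Gamma=0$. That value is constant, and its integral over the sphere is $2$. Nondegenerate zeros exist only when $C'$ has full rank, and then they are $\pm z_0$. Hence on $U$ the law of $z_0$ dominates $1-o(1)$ times the uniform law. This proves the claim.

The space $F_0=\{y:ye^T\in\mathcal V\}$ has dimension at least $N-K\to\infty$. The component of $Ce$ in $F_0$ is a standard Gaussian vector, independent of $C'$ and of the remaining component of $Ce$. Conditionally on these, $z_0^TCe$ is Gaussian with variance $|P_{F_0}z_0|^2$. By the claim, $N|P_{F_0}z_0|^2\to\infty$ in probability. Hence $\sqrt N\,|z_0^TCe|\to\infty$ in probability.

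Finally, $|Cy|\ge|z_0^TCe|$ whenever $y\cdot e=1$. Thus
\[
\frac{\eta^2}{\varepsilon(\tau)}=\min_{y\cdot e=1}\bigl(|Cy|^2+\eta^2|y|^2\bigr)\ge(z_0^TCe)^2,
\]
and the lemma follows.
\end{proof}

\subsection{Loop equation}

With $t=\tau^2$, put
\[
w_i=\frac1{\sqrt{s_i^2+\eta^2}},\qquad\omega=\frac1{\sqrt N}\sum_iw_i,\qquad a_i=\frac t{x_i^2+t},\qquad n=\sum_ia_i,\qquad h=\frac n\tau .
\]
We use the vector field $Y=C(C^TC+\eta^2)^{-1}$. Its derivative in a direction $X$ is
\[
\mathsf D[X]=R'XR-YX^TY,\qquad R=\eta(C^TC+\eta^2)^{-1},\qquad R'=\eta(CC^T+\eta^2)^{-1}.
\]
Hence $\langle C,Y\rangle=N-n$, and
\[
\Tr\mathsf D=(\Tr R)^2-\|Y\|_F^2=N\Bigl(h^2-\sum_i\frac{x_i^2}{(x_i^2+t)^2}\Bigr).
\]
Let $F$ be a Lipschitz function with $|F|\le1$ that is differentiable at almost every $C\in\mathcal V$. Gaussian integration by parts on $\mathcal V$ gives
\begin{equation}
\E\,F(N-n)=\E\,F\Tr\mathsf D+\E\langle\nabla F,Y\rangle-\E\,F\Tr(\Pi\mathsf D)-\E\langle\nabla F,\Pi Y\rangle .
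\label{loop}
\end{equation}
The constraints appear explicitly only in the last two terms. We measure them by
\[
\mathcal E(\tau)=N^{-1}\bigl(|\Tr(\Pi\mathsf D)|+\|\Pi Y\|_F^2\bigr).
\]

\begin{lemma}\label{lerr}
For each $\tau_0>0$, the quantity $h_*=\sup_{\tau\ge\tau_0}(\E h^2)^{1/2}$ is bounded in $N$. Moreover, $\E\,\mathcal E(\tau)\to0$ uniformly on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\tau\ge\tau_0$. We have $\Tr(\Pi\mathsf D)=\E_B\,\mathcal Q(B,B)$, where $\E_B$ averages over $B$ only and $\mathcal Q(X,X')=\langle X,\mathsf D[X']\rangle$. With $X_{ij}=u_i^TXv_j$,
\[
\mathcal Q(X,X')=\sum_{i,j}w_i^2w_j^2\bigl(\eta^2X_{ij}X'_{ij}-s_is_jX_{ij}X'_{ji}\bigr).
\]
Since $\eta^2+s_is_j\le1/(w_iw_j)$, it follows that
\[
|\mathcal Q(X,X')|\le\|X\|_w\|X'\|_w,\qquad\text{where}\quad\|X\|_w^2=\sum_{i,j}w_iw_jX_{ij}^2 .
\]
In particular $\mathcal E\le cN^2$ always. We may therefore assume the conclusions of Lemma \ref{llow} for $J=J_0$ and $J=J_1$; the exceptional event contributes $o(1)$ to $\E\,\mathcal E$.

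Put $q_{ij}=\E_B(B_\perp)_{ij}^2=\|\Pi(u_{i\perp}v_{j\perp}^T)\|_F^2$. If $s_i,s_j\le\rho_{J_1}$, then $q_{ij}\le c\ell^{-4}$ by eq.~(\ref{low2}). For all $i$ we have $\sum_jq_{ij}\le u_{i\perp}^TA_ru_{i\perp}\le N\ell^{-8}$, and likewise for sums over $i$. Also $w_j\le1/\rho_{J_1}$ when $s_j>\rho_{J_1}$. Splitting the sums at $\rho_{J_1}$, we get
\begin{align*}
\E_B\|B_\perp\|_w^2&\le c\ell^{-4}N\omega^2+2\sqrt N\omega\,N\ell^{-8}/\rho_{J_1}\le cN\ell^{-4}(1+\omega)^2,\\
\|\Pi Y_\perp\|_F&\le\sum_{s_i\le\rho_{J_1}}w_i\sqrt{q_{ii}}+\bigl(\sqrt N\omega/\rho_{J_1}\bigr)^{1/2}\le c\sqrt N\ell^{-2}(1+\omega).
\end{align*}

In regime I we split at $\rho_{J_0}$ instead. Eq.~(\ref{low1}) and $\sum_j(|u_{j\parallel}|^2+|v_{j\parallel}|^2)\le2m$ give
\[
\mathcal S:=\sum_jw_j\bigl(|u_{j\parallel}|^2+|v_{j\parallel}|^2\bigr)\le\frac{cJ_0\ell}\kappa\sqrt N\omega+\frac{2m}{\rho_{J_0}}\le c\sqrt N\ell^{-4}(1+\omega).
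\]
Since $B-B_\perp=P_rB+(1-P_r)BP_c$ and $B$ has covariance at most $1$, we have $\E_B\|B-B_\perp\|_w^2\le2\sqrt N\omega\,\mathcal S$. Also $\|Y-Y_\perp\|_F^2\le\mathcal S/\eta$.

In regime II we have $B-B_\perp=be^T$, where $b=Be$ has covariance at most $1$. Also $\|Y-Y_\perp\|_F^2=|Ye|^2\le N\varepsilon/t$. The identity
\[
\mathcal Q(be^T,be^T)=(b^TR'b)(e^TRe)-(b^TYe)^2
\]
gives $|\E_B\mathcal Q(be^T,be^T)|\le N\varepsilon\,(h/\tau+1/t)$. For the cross terms we use $\E_B\|be^T\|_w^2\le N\omega/\tau$ and the Cauchy--Schwarz inequality.

In both regimes, therefore,
\begin{equation}
\mathcal E\le c\ell^{-4}(1+\omega)^2+c\ell^{-2}(1+\omega)^{3/2}+c(1+h)\varepsilon .
\label{err}
\end{equation}
To bound $\omega$, write
\[
\omega(\tau)\le\omega(\tau_0)=\frac2\pi\int_0^\infty\frac{h\bigl(\sqrt{\tau_0^2+\theta^2}\bigr)}{\sqrt{\tau_0^2+\theta^2}}\,d\theta .
\]
The integrand is at most $N/\theta^2$, so the range $\theta>N$ contributes at most $1$. Minkowski's inequality then gives $(\E\omega^2)^{1/2}\le c\ell(1+h_*)$.

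For each $N$, $h_*$ is finite. Eq.~(\ref{loop}) with $F=1$ gives $\E h^2\le1+\E h/\tau+\E\,\mathcal E$. Taking the supremum over $\tau\ge\tau_0$ and using eq.~(\ref{err}), we get
\[
h_*^2\le c(1+h_*)+o(1)(1+h_*)^2 .
\]
So $h_*$ is bounded. The second claim now follows from eq.~(\ref{err}), Lemma \ref{lone} and the monotonicity of $\varepsilon$.
\end{proof}

\subsection{Spectral statistics}

We can now finish the proof of Theorem \ref{t1}.

\textit{Absence of zero modes.} Put $f(\tau)=\E\,n$. Eq.~(\ref{loop}) with $F=1$, together with Lemma \ref{lerr}, gives
\[
\E\Bigl[n^2-\sum_ia_i(1-a_i)\Bigr]\le2\tau^2\qquad\text{for }\tau\in[\tau_0,1]\text{ and large }N .
\]
We have $n^2\ge n-\sum_ia_i(1-a_i)$ and $\tau\,\partial_\tau n=2\sum_ia_i(1-a_i)$. Hence $f-\tau f'\le2\tau^2$, that is, $(f/\tau)'\ge-2$. As $f(1)$ is bounded and $\tau_0$ is arbitrary, there is a constant $c_*$ such that
\begin{equation}
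\limsup_{N\to\infty}\E\,n(\tau)\le c_*\tau\qquad(0<\tau\le1).
\label{zero}
\end{equation}
A singular matrix has $n\ge1$. So for large $N$ the polynomial $\det$ does not vanish identically on $\mathcal V$, and $C$ is almost surely invertible.

\textit{Differential equations.} Define
\[
D(t)=\frac{|\det C|}{\sqrt{\det(C^TC+t/N)}}=\prod_i\Bigl(1+\frac t{x_i^2}\Bigr)^{-1/2},\qquad\Phi_{N,r}(t_1,\dots,t_r)=\E\prod_{b=1}^rD(t_b).
\]
The functions $\Phi_{N,r}$ are holomorphic and bounded by $1$ for $\mathrm{Re}\,t_b>0$. By Montel's theorem, along a subsequence they converge for every $r$, with all derivatives, to functions $\Phi_r$.

For $t>0$ we have $1-D(t)\le2n(\sqrt t)$. Indeed, if some $x_i^2\le t$, then $n\ge1/2$; otherwise $-\log D\le n$. By eq.~(\ref{zero}), $\Phi_r$ extends continuously to $[0,\infty)^r$. On each face $t_b=0$ it reduces to $\Phi_{r-1}$, with $\Phi_0=1$.

Apply eq.~(\ref{loop}) at $t=t_a$ with $F=\prod_bD(t_b)$. Since $D\le s_iw_i$, we have $0\le\partial D/\partial s_i=Da_i/s_i\le a_i/\eta$, and so $\|\nabla D\|_F^2\le Nn/t$. By Lemma \ref{lerr} and the Cauchy--Schwarz inequality, the last two terms of eq.~(\ref{loop}) are $o(N)$. With $\psi=\log D$, the other terms are given by
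\begin{align*}
N^{-1}\Tr\mathsf D&=4t_a\psi'(t_a)^2+2\psi'(t_a)+2t_a\psi''(t_a),\\
N^{-1}\langle\nabla\psi(t_b),Y\rangle&=\sum_i\frac{t_b}{(x_i^2+t_a)(x_i^2+t_b)}=2t_b\,\frac{\psi'(t_a)-\psi'(t_b)}{t_a-t_b}.
\end{align*}
For $t_b=t_a$ the last expression means $2t_a\psi''(t_a)$. Letting $N\to\infty$, we obtain for each $a$
\begin{equation}
4t_a\partial_a^2\Phi_r+2\partial_a\Phi_r+2\sum_{b\ne a}t_b\,\frac{(\partial_a-\partial_b)\Phi_r}{t_a-t_b}=\Phi_r .
\label{pde}
\end{equation}
At points with $t_b=t_a$, the same computation gives $t_b(\partial_a-\partial_b)^2\Phi_r$ for the $b$th term, including its factor $2$. This system is of the type satisfied by Bessel functions of matrix argument \cite{muir}.

\textit{Uniqueness.} For $r=1$, the only bounded solution with $\Phi_1(0)=1$ is $e^{-\sqrt t}$. Since $0\le D\le1$, it follows that $0\le\Phi_r\le\exp(-\max_a\sqrt{t_a})$.

The unconstrained ensemble satisfies (B), so all of the above applies to it. Let $\Psi$ be the difference between $\Phi_r$ and a subsequential limit for the unconstrained ensemble. By induction on $r$, $\Psi$ vanishes on the boundary of $[0,\infty)^r$. It also vanishes at infinity. If $\Psi$ had a positive maximum, this would be attained in the interior. There its gradient vanishes and its Hessian is nonpositive. The left side of eq.~(\ref{pde}) for $\Psi$ would be nonpositive and the right side positive, a contradiction. The same holds for $-\Psi$. Thus $\Psi=0$, and the $\Phi_r$ do not depend on the constraints.

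\textit{Convergence of the levels.} Consider the random measures $\pi_N=\sum_i(1+x_i^2)^{-1}\delta_{x_i^2}$ on the compact space $[0,\infty]$. Their mass $n(1)$ has bounded mean, so their laws are tight. Let $\pi$ be a subsequential limit in law. On $[0,\infty)$, the measure $(1+y)\pi(dy)$ is the vague limit of the counting measures of the $x_i^2$. It is therefore a locally finite counting measure, and by eq.~(\ref{zero}) it almost surely has no point at $0$.

The function $(1+y)\log(1+t/y)$ is continuous on $(0,\infty]$. Hence, jointly in finitely many $t$, $D(t)$ converges in law to
\[
D_\pi(t)=\exp\Bigl[-\frac12\int(1+y)\log(1+t/y)\,\pi(dy)\Bigr].
\]
These variables lie in $[0,1]$, and their joint moments are the $\Phi_r$. Their joint law is thus determined. By analytic continuation and Stieltjes inversion, the values of $D_\pi$ at rational $t$ determine $\pi$. So $\pi$ has the same law as in the unconstrained ensemble. The point process $\{x_i\}$ therefore converges to $\{\xi_i\}$. As the limit has infinitely many points, the first $p$ points converge jointly. This proves Theorem \ref{t1}.\hfill$\square$

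\subsection{Eigenfunction statistics}

We prove Theorem \ref{t2}. By Theorem \ref{t1}, $x_i$ is tight, so $u_i$ and $v_i$ are $J_0$-low with probability tending to one. In regime I, their $\parallel$ components tend to zero by eq.~(\ref{low1}). In regime II, $u_{i\parallel}=0$, and $|v_{i\parallel}|^2\le(1+x_i^2)\,\varepsilon(1)\to0$ by Lemma \ref{lone}. Since $\delta$ is arbitrary, eq.~(\ref{low4}) gives $\Delta(u_i),\Delta(v_i)\to0$.

The bound on the largest component follows from eqs.~(\ref{low1}) and (\ref{low3}) with $J=J_0$, because $\E\|g\|_\infty\le c\sqrt\ell$. If $\kappa\ge k\ell^{13}N^{2/3}$, the same equations with $p=6$ give $\|v_i\|_6\le cN^{-1/3}$. The empirical law of $\sqrt Nv_i(a)$ then has a bounded sixth moment, so its fourth moment $N\sum_av_i(a)^4$ tends to $3$. The same holds for $u_i$. Hence
\[
2N\,I_2(O_i^\pm)=\frac N2\sum_a\bigl(u_i(a)^4+v_i(a)^4\bigr)\to3 .
\]
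This completes the proof.\hfill$\square$

\section{Conclusion}

At the center of a chiral spectrum, the number of independent parameters guarantees chGOE statistics precisely when it exceeds $N^2-N$ by a diverging amount. For fewer parameters the count alone does not decide the statistics, and the arrangement of the constraints matters. If no row or column direction is depleted too strongly, the ensemble tolerates up to $N^2/(\log N)^{O(1)}$ constraints. Under either condition the central eigenfunctions are extended, with Porter--Thomas statistics. This gives both proposals of \cite{ms} a precise and proven form in these ranges.

Some questions remain. We have not optimized the exponent $17$, and we do not know whether $K=o(N\kappa)$ suffices in place of (B). Our results concern the center and say nothing about the bulk. They also leave out the circulant and Toeplitz-type ensembles of \cite{ms}, in which a finite fraction of all the elements is constrained.

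\end{document}
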